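\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}

\title{Colouring squares of claw-free graphs by elementary means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much must one know about claw-free graphs in order to colour their squares? De Joannis de Verclos, Kang and Pastor proved that $\chi(G^2)\le(2-\eps)\omega(G)^2$ for all claw-free graphs $G$ and some absolute $\eps>0$, using the structure theory of Chudnovsky and Seymour and a probabilistic lemma of Molloy and Reed. We give a short proof that needs neither, and that yields $\eps=1/21$ for every value of the clique number.
\end{abstract}

\section{Introduction}\label{sec:intro}

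A graph $G$ is \emph{claw-free} if none of its vertices has three pairwise non-adjacent neighbours. In its \emph{square} $G^2$, two distinct vertices are adjacent whenever their distance in $G$ is at most two. Our purpose is to give a simple proof of the following bound on the chromatic number $\chi(G^2)$ in terms of the clique number $\omega(G)$.

\begin{theorem}\label{thm:main}
Every claw-free graph $G$ satisfies $\chi(G^2)\le\left(2-\frac1{21}\right)\omega(G)^2$.
\end{theorem}

\noindent
With an unspecified positive constant in place of $1/21$, this is the main theorem of de Joannis de Verclos, Kang and Pastor~\cite{JKP}. For line graphs of simple graphs, such a bound was first obtained by Molloy and Reed~\cite{MoRe}, in answer to a question of Erd\H{o}s and Ne\v{s}et\v{r}il. It is conjectured in~\cite{JKP} that the correct coefficient is $5/4$. A recent preprint of Cheng and Wang~\cite{ChWa} attains this for line graphs of simple graphs of large maximum degree.

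The proof in~\cite{JKP} descends from claw-free graphs to quasi-line graphs and then, by a structure theorem of Chudnovsky and Seymour~\cite{ChSe}, to line graphs of multigraphs. There an analysis in three cases shows that the square has sparse neighbourhoods, so that a probabilistic colouring lemma from~\cite{MoRe} applies. Cames van Batenburg and Kang~\cite{CaKa} found a reduction to line graphs that avoids the structure theorem, but it saves only a bounded number of colours over the greedy bound.

We make no reduction to line graphs. Instead we separate the vertices by degree and combine three statements. The first disposes of the vertices of large degree.

\begin{theorem}\label{thm:large}
If $v$ is a vertex of degree at least $2\omega(G)-1$ in a claw-free graph $G$, then $\deg_{G^2}(v)\le\frac32\omega(G)^2-1$.
\end{theorem}

\begin{theorem}\label{thm:small}
Let $G$ be a claw-free graph with clique number $\omega$, and let $H$ be the subgraph of $G^2$ induced by the vertices whose degree in $G$ is at most $2\omega-2$. Then $\omega(H)\le\frac{\sqrt{13}}2\omega^2$, and each neighbourhood in $H$ spans at most $\frac{13}8\omega^4$ edges of $H$.
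\end{theorem}

\begin{theorem}\label{thm:colour}
Every graph $H$ satisfies $\chi(H)\le\frac34\Delta(H)+\frac14\omega(H)+3$.
\end{theorem}

Theorem~\ref{thm:small} is the new ingredient. Its proof is a single count of pairs, which replaces both the structure theory and the case analysis for multigraphs. For line graphs of simple graphs, better bounds on cliques and on neighbourhoods were given by \'Sleszy\'nska-Nowak~\cite{Sle} and by Bruhn and Joos~\cite{BrJo}, respectively. The idea of combining a clique bound with an inequality like Theorem~\ref{thm:colour} also appears in~\cite{Sle}.

The other two statements are known, but we prove them in full. Theorem~\ref{thm:large} is essentially in~\cite{CaKa}, with a better constant when $\omega(G)\ge5$, and our proof abridges a count of paths from~\cite[Section~2]{JKP}. Theorem~\ref{thm:colour} is an explicit form of a theorem of Reed~\cite{Ree}, and is a special case of a recent weighted criterion~\cite[Corollary~5.1]{Pal}. We prove it by adapting an argument of Liu, Wang and Shao~\cite{LWS}, with the colours grouped in triples, as in~\cite{Pal}, rather than in pairs. The underlying partition method goes back to Mozhan~\cite{Moz}, cf.~\cite{KRS}.

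\subsection{Plan of the paper}

After one preliminary observation, Sections~\ref{sec:large}, \ref{sec:small} and~\ref{sec:colour} establish Theorems~\ref{thm:large}, \ref{thm:small} and~\ref{thm:colour}, independently of one another. They are put together in Section~\ref{sec:main}. A reader content to quote the lemma of Molloy and Reed, as is done in~\cite{JKP}, may skip Section~\ref{sec:colour} at the cost of the explicit constant.

\subsection{Notation and preliminaries}

Graphs are finite and simple, and $\Delta$ denotes maximum degree. We write $N(v)$ for the neighbourhood of $v$ in $G$, $N[v]$ for $N(v)\cup\{v\}$, and $N^2(v)$ for the set of vertices at distance exactly two from $v$ in $G$.

Only two classical results are used without proof. A graph with no stable set of size $3$ and no clique of size $k$ has fewer than $\binom{k+1}2$ vertices (Erd\H{o}s and Szekeres~\cite{ErSz}). A connected $3$-regular graph other than $K_4$ is $3$-colourable (Brooks~\cite{Bro}).

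For adjacent vertices $x$ and $u$ of $G$, put
\[
C(x,u)=\{u\}\cup\bigl(N(u)\setminus N[x]\bigr).
\]
The neighbourhood of $x$ in $G^2$ is the union of the sets $C(x,u)$ over $u\in N(x)$. The next observation is standard, cf.~\cite{JKP,CaKa}.

\begin{lemma}\label{lem:clique}
If $G$ is claw-free, then each set $C(x,u)$ is a clique of $G$. In particular, $\deg_{G^2}(x)\le\omega(G)\deg_G(x)$ for every vertex $x$.
\end{lemma}
\begin{proof}
Two non-adjacent vertices of $N(u)\setminus N[x]$ would, together with $x$, be three pairwise non-adjacent neighbours of $u$.
\end{proof}

\section{Vertices of large degree}\label{sec:large}

The point of this section is that a vertex of large degree has several paths to each vertex at distance two.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Put $\omega=\omega(G)$ and $d=\deg_G(v)\ge2\omega-1$. As $v$ has a neighbour, $\omega\ge2$.

Let $x\in N^2(v)$ and choose a common neighbour $u$ of $v$ and $x$. A vertex of $N(v)\setminus N(x)$ lies in $C(x,u)\setminus\{u,v\}$ if it is adjacent to $u$, and in $C(u,v)\setminus\{v\}$ if not. By Lemma~\ref{lem:clique}, these sets have at most $\omega-2$ and $\omega-1$ elements, respectively. So $x$ has at least $d-2\omega+3\ge2$ neighbours in $N(v)$. By the same lemma, each vertex of $N(v)$ has at most $\omega-1$ neighbours in $N^2(v)$. Hence
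\[
|N^2(v)|\le\frac{(\omega-1)d}{d-2\omega+3}
=(\omega-1)\left(1+\frac{2\omega-3}{d-2\omega+3}\right)
\le(\omega-1)\left(\omega-\frac12\right).
\]
Since $N(v)$ contains no stable set of size $3$ and no clique of size $\omega$, we also have $d\le\binom{\omega+1}2-1$. Adding the two bounds gives $\deg_{G^2}(v)\le\frac32\omega^2-\omega-\frac12$, which suffices.
\end{proof}

\section{Vertices of small degree}\label{sec:small}

Here we split a neighbourhood in $H$ into cliques of $G$, and count the pairs at distance at most two by means of the edges that leave these cliques.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Fix a vertex $v$ of $H$ and let $S$ consist of $v$ and its neighbours in $H$. Call an ordered pair $(x,z)\in S\times S$ \emph{close} if $x$ and $z$ are at distance at most two in $G$, allowing $x=z$. A clique $K$ of $H$ containing $v$ provides $|K|^2$ close pairs, and each edge of $H[S]$ provides two. So it is enough to show that there are at most $\frac{13}4\omega^4$ close pairs. In the rest of this proof, edges, neighbours and cliques are those of $G$.

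The set $S$ is contained in the union of $\{v\}$ and the cliques $C(v,u)$, $u\in N(v)$. It can therefore be partitioned into cliques $P_1,\dots,P_m$ with $m\le2\omega$. Let $p_i=|P_i|$ and let $e_i$ be the number of edges of $G$ with exactly one end in $P_i$. Each vertex of $P_i$ has at most $2\omega-1-p_i$ neighbours outside $P_i$, and so
\begin{equation}\label{eq:leave}
p_i+e_i\le p_i(2\omega-p_i)\le\omega^2.
\end{equation}

Call a close pair $(x,z)$ with $x\in P_i$ \emph{ordinary} if $z\in P_i$ or if $z\in C(x,u)$ for some $u\in N(x)\setminus P_i$, and \emph{exceptional} otherwise. By Lemma~\ref{lem:clique} and~\eqref{eq:leave}, the number of ordinary pairs is at most
\begin{equation}\label{eq:ordinary}
\sum_{i=1}^m(p_i+e_i)\,\omega\le2\omega^4.
\end{equation}

Let $(x,z)\in P_i\times P_j$ be exceptional, so that $i\ne j$. As the pair is close, $z\in C(x,u)$ for some $u\in N(x)$, and necessarily $u\in P_i$. Thus \emph{$z$ has a neighbour in $P_i$}, and $z\notin N[x]$. On the other hand, \emph{$x$ has no neighbour in $P_j$}: since $P_j$ is a clique, such a neighbour $u'$ would give $z\in C(x,u')$.

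Now fix distinct $i$ and $j$, and let $e_{ij}$ be the number of edges between $P_i$ and $P_j$. Suppose that these edges meet $a$ vertices of $P_i$ and $b$ vertices of $P_j$. By symmetry we may take $a\le b$, and clearly $b\le e_{ij}$. By the previous paragraph, the number of exceptional pairs in $P_i\times P_j$ and $P_j\times P_i$ together is at most
\[
(\omega-a)b+(\omega-b)a\le\omega b+a(\omega-2a)\le\omega e_{ij}+\frac{\omega^2}8.
\]
From~\eqref{eq:leave} we have $\sum_{i<j}e_{ij}\le\frac12\sum_ie_i\le\omega^3$. The total number of exceptional pairs is thus at most
\[
\omega^4+\binom{2\omega}2\frac{\omega^2}8\le\frac54\omega^4.
\]
With~\eqref{eq:ordinary}, this makes at most $\frac{13}4\omega^4$ close pairs.
\end{proof}

\section{Cliques to colourings}\label{sec:colour}

Claws play no part in this section. We colour all vertices but one, and find a large clique by moving the uncoloured vertex around.

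\begin{proof}[Proof of Theorem~\ref{thm:colour}]
It suffices to show that $H$ is $3q$-colourable whenever $q$ is an integer with $12q\ge3\Delta(H)+\omega(H)$. Fix $q$ and let $H$ be a counterexample with as few vertices as possible.

Divide $3q$ colours into $q$ groups of three, and \emph{mark} one colour in each group. A \emph{state} is a proper colouring, with these colours, of all vertices of $H$ except one, called the \emph{hole}. States exist by minimality. The hole always has a neighbour of every colour, since $H$ is not $3q$-colourable. In a state, the vertices coloured from one group form a \emph{part}, and the components of the subgraph induced by a part are its \emph{pieces}. A state is \emph{optimal} if it minimises the number of vertices with marked colours and, subject to that, the number of edges inside parts.

Call a part \emph{tight} if the hole has exactly three neighbours in it. The hole has at least four neighbours in any other part, so the number of tight parts is at least
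\begin{equation}\label{eq:tight}
4q-\Delta(H)\ge\omega(H)/3.
\end{equation}
A neighbour $y$ of the hole $x$ in a tight part is the only neighbour of $x$ with its colour. We may therefore \emph{move the hole to $y$}, by giving this colour to $x$ and uncolouring $y$.

\begin{claim}\label{clm:triangle}
In an optimal state, the neighbours of the hole $x$ in a tight part form a triangle $T$, which is a piece. Moving the hole to any $y\in T$ gives an optimal state with the same pieces, except that $T$ is replaced by $(T\cup\{x\})\setminus\{y\}$.
\end{claim}
\begin{proof}
Let $W$ be the part and let $Q$ be the component of $H[W\cup\{x\}]$ containing $x$. Moving the hole to a neighbour $y\in W$ preserves the size of every colour class, and changes the number of edges inside parts by $3-\deg_Q(y)$. So $\deg_Q(y)\le3$ by optimality, while $\deg_Q(y)\ge3$ because $y$ is now the hole. Hence the new state is optimal, and its part $(W\cup\{x\})\setminus\{y\}$ is tight. Repeating this along paths of $Q$ shows that $Q$ is $3$-regular. If $Q$ were $3$-colourable, we could recolour it from the group of $W$ and so colour all of $H$. By Brooks' theorem $Q$ is $K_4$, and the claim follows.
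\end{proof}

Fix an optimal state $\varphi$, with hole $h$. Consider a family $\T$ of pieces of $\varphi$, each of them a triangle, and let $U=\{h\}\cup\bigcup_{T\in\T}T$. We require that there be a clique $T^+\supseteq T$ of size four for each $T\in\T$, and an optimal state $\varphi_x$ with hole $x$ for each $x\in U$, such that
\begin{itemize}
\item[$(\ast)$] the pieces of each part of $\varphi_x$ are those of the corresponding part of $\varphi$, except that each $T\in\T$ is replaced by a triangle $T_x\subseteq T^+$, possibly $T$ itself.
\end{itemize}
The empty family qualifies, with $\varphi_h=\varphi$. Take $\T$ as large as possible. By $(\ast)$, for each $x\in U$ the triangles $T_x$, $T\in\T$, partition $U\setminus\{x\}$.

Say that $x\in U$ \emph{visits} $T\in\T$ if, in $\varphi_x$, the neighbours of $x$ in the part containing $T_x$ are exactly the vertices of $T_x$.

\begin{claim}\label{clm:many}
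Each $x\in U$ visits at least $\omega(H)/3$ members of $\T$.
\end{claim}
\begin{proof}
Let $R$ be the triangle formed by the neighbours of $x$ in a tight part of $\varphi_x$. By~\eqref{eq:tight}, it is enough to show that $R=T_x$ for some $T\in\T$. If not, then by $(\ast)$ it is a piece of $\varphi$ outside $\T$, and hence a piece of every $\varphi_z$, $z\in U$. Add $R$ to $\T$, put $R^+=R\cup\{x\}$, and for each $y\in R$ obtain $\varphi_y$ from $\varphi_x$ by moving the hole to $y$. By Claim~\ref{clm:triangle} the enlarged family qualifies, a contradiction.
\end{proof}

\begin{claim}\label{clm:few}
The vertices that visit a given $T\in\T$ form a clique.
\end{claim}
\begin{proof}
Suppose that distinct non-adjacent vertices $x$ and $z$ visit $T$. We shall improve on $\varphi_x$. Let $W$ be its part containing $T_x$, and choose $t\in T_x$ whose colour $c$ is unmarked. Note that permuting the colours on a triangular piece gives another state, with colour classes of the same sizes.

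In the part of $\varphi_z$ corresponding to $W$, the vertex $z$ has no neighbour outside $T_z$. By $(\ast)$, passing from $\varphi_z$ to $\varphi_x$ alters only triangular pieces, and replaces at most one vertex in each. So every neighbour of $z$ in $W\setminus T_x$ lies in a triangular piece of $\varphi_x$ that contains no other neighbour of $z$. Permute the colours on these pieces so that none of these neighbours has colour $c$. Now $t$ is the only vertex of colour $c$ adjacent to $x$ or to $z$.

Since $z\in U\setminus\{x\}$, the vertex $z$ itself lies in a triangular piece of $\varphi_x$. This piece is not $T_x$, because $z$ is not adjacent to $x$. Nor is it another piece of $W$, because it contains two neighbours of $z$. It thus belongs to a different part. Permute its colours so that $z$ has a marked colour.

Finally, uncolour $t$ and give colour $c$ to both $x$ and $z$. The result is a state in which fewer vertices have marked colours than in $\varphi_x$, contrary to optimality.
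\end{proof}

As $|U|=3|\T|+1$, Claim~\ref{clm:many} shows that there are more than $\omega(H)|\T|$ visits in all. By Claim~\ref{clm:few} there are at most $\omega(H)|\T|$. This contradiction proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Put $\omega=\omega(G)$. The bound is clear if $G$ has no edges, so let $\omega\ge2$. Let $H$ be as in Theorem~\ref{thm:small}. Lemma~\ref{lem:clique} gives $\Delta(H)\le2\omega(\omega-1)$, and so by Theorems~\ref{thm:small} and~\ref{thm:colour}
\[
\chi(H)\le\frac32\omega(\omega-1)+\frac{\sqrt{13}}8\omega^2+3
\le\frac{12+\sqrt{13}}8\,\omega^2
<\left(2-\frac1{21}\right)\omega^2.
\]
Colour the induced subgraph $H$ of $G^2$ properly with $k=\lfloor(2-\frac1{21})\omega^2\rfloor$ colours. By Theorem~\ref{thm:large}, every remaining vertex has fewer than $k$ neighbours in $G^2$, so the colouring extends greedily to all of $G^2$.
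\qed

\medskip
We close by explaining how Section~\ref{sec:colour} can be bypassed. Molloy and Reed~\cite{MoRe} showed that for each $\sigma>0$ there is $\delta>0$ such that, for all large $D$, a graph of maximum degree at most $D$ with at most $(1-\sigma)\binom D2$ edges in each neighbourhood has chromatic number at most $(1-\delta)D$. By Theorem~\ref{thm:small}, this applies to $H$ with $D=2\omega^2+1$ and $\sigma=3/16$ once $\omega$ is large. For the finitely many other values of $\omega$ we have $\chi(H)\le\Delta(H)+1<2\omega^2$. The same greedy extension then gives $\chi(G^2)\le(2-\eps)\omega^2$ for some absolute $\eps>0$.

\begin{thebibliography}{99}

\bibitem{Bro}
R.~L. Brooks.
\newblock On colouring the nodes of a network.
\newblock {\em Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

\bibitem{BrJo}
H.~Bruhn and F.~Joos.
\newblock A stronger bound for the strong chromatic index.
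\newblock {\em Combin. Probab. Comput.}, 27:21--43, 2018.

\bibitem{CaKa}
W.~Cames van Batenburg and R.~J. Kang.
\newblock Squared chromatic number without claws or large cliques.
\newblock {\em Canad. Math. Bull.}, 62(1):23--35, 2019. arXiv:1609.08646.

\bibitem{ChWa}
J.~Cheng and R.~Wang.
\newblock The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large maximum degree.
\newblock Preprint, arXiv:2612.29989.

\bibitem{ChSe}
M.~Chudnovsky and P.~Seymour.
\newblock Claw-free graphs. VII. Quasi-line graphs.
\newblock {\em J. Combin. Theory Ser. B}, 102(6):1267--1294, 2012.

\bibitem{ErSz}
P.~Erd\H{o}s and G.~Szekeres.
\newblock A combinatorial problem in geometry.
\newblock {\em Compos. Math.}, 2:463--470, 1935.

\bibitem{JKP}
R.~de~Joannis~de~Verclos, R.~J. Kang, and L.~Pastor.
\newblock Colouring squares of claw-free graphs.
\newblock {\em Canad. J. Math.}, 71(1):113--129, 2019. arXiv:1609.08645.

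\bibitem{KRS}
A.~V. Kostochka, L.~Rabern, and M.~Stiebitz.
\newblock Graphs with chromatic number close to maximum degree.
\newblock {\em Discrete Math.}, 312:1273--1281, 2012.

\bibitem{LWS}
Q.~Liu, S.~Wang, and Z.~Shao.
\newblock The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of maximum degree four.
\newblock Preprint, arXiv:2612.33441.

\bibitem{MoRe}
M.~Molloy and B.~Reed.
\newblock A bound on the strong chromatic index of a graph.
\newblock {\em J. Combin. Theory Ser. B}, 69(2):103--109, 1997.

\bibitem{Moz}
N.~N. Mozhan.
\newblock Chromatic number of graphs with a density that does not exceed two-thirds of the maximal degree (in Russian).
\newblock {\em Metody Diskret. Analiz.}, 39:52--65, 1983.

\bibitem{Pal}
{\em Palette orders, a local Reed-type inequality, and the Berge--F\"uredi bound}.
\newblock Preprint, arXiv:2612.39835.

\bibitem{Ree}
B.~Reed.
\newblock $\omega$, $\Delta$, and $\chi$.
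\newblock {\em J. Graph Theory}, 27(4):177--212, 1998.

\bibitem{Sle}
M.~\'Sleszy\'nska-Nowak.
\newblock Clique number of the square of a line graph.
\newblock {\em Discrete Math.}, 339:1551--1556, 2016. arXiv:1504.06585.

\end{thebibliography}

\end{document}
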